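\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nc}{\mathsf}
\newcommand{\ca}{\mathcal}
\newcommand{\rel}{\looparrowright}
\newcommand{\Relw}{\mathrm{Rel}_{w}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Kar}{\mathrm{Kar}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\pa}{\mathbin{\vartriangle}}
\newcommand{\co}{\mathbin{\triangledown}}

\begin{document}

\title{Allegories for Regular Categories enriched in Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the bicategories of weakening-closed relations of regular categories enriched in posets. Such relations have no opposites and so do not form an allegory. We show that one unary operation, subject to an ordered modular law, takes the place of the opposite. The resulting \emph{ordered allegories} have finitely many axioms, these axioms are complete for relations between posets, and the tabular ordered allegories correspond exactly to the regular $\nc{Pos}$-categories. We then prove that the new operation is indispensable. The cartesian bicategories of Carboni and Walters which can be represented by relations between posets are described by an explicit infinite sequence of implications, and by no finite set of first-order axioms, even when all tabulations and quotients are assumed to exist.
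\end{abstract}

\maketitle

\section{Introduction}

A basic fact about regular categories is that nothing is lost in passing to their relations, and that the structures so obtained have a short list of axioms. Freyd and Scedrov \cite{FS} identified them as the unitary tabular allegories. Carboni and Walters \cite{CW} identified them as the cartesian bicategories which have tabulations and satisfy the Frobenius law; see also \cite{FoS}. Either list is complete for relations between sets, and either reduces the exact completion to a splitting of idempotents.

We are concerned here with the corresponding theory over the category $\nc{Pos}$ of posets. Regular and exact $\nc{Pos}$-categories were introduced by Kurz and Velebil \cite{KV}, and include quasivarieties of ordered algebras, Priestley spaces and compact ordered spaces. Aravantinos-Sotiropoulos \cite{AS} showed that a regular $\nc{Pos}$-category $\ca{E}$ consists of the left adjoints in its bicategory $\Relw(\ca{E})$ of weakening-closed relations, and used this to construct the exact completion. As he explains in \cite[Section 4]{AS}, the theory of allegories does not apply to $\Relw(\ca{E})$, since the opposite of a weakening-closed relation need not be weakening-closed. His proofs therefore pass through a second, auxiliary bicategory. This leaves two questions. Which bicategories have the form $\Relw(\ca{E})$? What are the laws of their calculus?

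Cartesian bicategories without the Frobenius law are the natural candidate, since order ideals \cite{CS} were among the examples for which they were designed. Carboni and Walters did characterize the bicategories of ordered objects and ideals in an \emph{ordinary} exact category, by means of their discrete objects. But a regular $\nc{Pos}$-category may have no nontrivial discrete objects at all, as is the case for semilattices with their natural order.

Our answer rests on the operation which sends a weakening-closed relation $P$ on a poset to
\[
\delta P=\{(x,x')\mid x\le a\le x'\text{ and }P(a,a)\text{ for some }a\}.
\]
It satisfies the \emph{ordered modular law}
\[
\delta(T\,\delta Q\,S)\subseteq T\,\delta(Q\cap ST)\,S.
\]
We call a cartesian bicategory with such an operation, subject to this law and three simpler axioms, an \emph{ordered allegory}. We prove the following.
\begin{enumerate}
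\item The bicategories $\Relw(\ca{E})$ are exactly the tabular ordered allegories (\ref{main}). In these, $\delta$ is determined by the order and composition, so the characterization is intrinsic (\ref{intrinsic}).
\item Every small ordered allegory embeds in a power of $\Relw(\nc{Pos})$ (\ref{completeness}). Thus finitely many axioms account for every implication between inclusions that holds for posets.
\item Without $\delta$ there is no such theorem. The cartesian bicategories which embed in a power of $\Relw(\nc{Pos})$ are those satisfying certain laws $(\Sigma_1),(\Sigma_2),\dots$ (\ref{shift}). No first-order sentence characterizes them, even among the cartesian bicategories that have tabulations and in which all congruences split (\ref{nofinite}).
\end{enumerate}

The third result is in the tradition of the theorems of Lyndon \cite{Lyndon} and Monk \cite{Monk} on relation algebras. In the unordered setting, however, the difficulty disappears once products or tabulations are available. Here it survives both. Games and axioms for weakening relation algebras, which have a negation but no products, are given by Jipsen and \v{S}emrl \cite{JS}. Kurz, Moshier and Jung \cite{KMJ1,KMJ2} develop duality and the splitting of idempotents for concretely given categories of weakening-closed relations. Laretto, Loregian and Veltri \cite{LLV} prove completeness over preorders for a classical logic with directed equality and polarized variables. We know of no earlier axiomatization of $\Relw(\ca{E})$ for general $\ca{E}$.

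Several of our tools are borrowed. The ordered modular law is a lax form of the sliding axiom for traces \cite{JSV}, and the laws $(\Sigma_n)$ are modelled on Williams' strong shift equivalence \cite{Williams}. Models are built step by step, and finite axiomatizability is refuted by an ultraproduct, as is customary for relation algebras \cite{HH}. The description of relations by finite graphs and homomorphisms goes back to \cite{CM}; see \cite{BSS} for its use with the Frobenius law.

\subsection*{Organization of the paper}

Section 2 gathers what we need about cartesian bicategories. Section 3 introduces ordered allegories and relates them to regular categories. Section 4 contains the two representation theorems, with and without $\delta$. In section 5 we apply the first of these to construct the exact completion of any ordered allegory. Section 6 constructs the examples which rule out a finite axiomatization.

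\section{Preliminaries on Cartesian Bicategories}

All categories, functors and limits are enriched in $\nc{Pos}$. A morphism $m$ is an \emph{$\nc{ff}$-morphism} if $mf\le mg$ implies $f\le g$, and an \emph{$\nc{so}$-morphism} if it is left orthogonal to all $\nc{ff}$-morphisms. A category $\ca{E}$ is \emph{regular} if it has finite limits and $(\nc{so},\nc{ff})$-factorizations, and $\nc{so}$-morphisms are stable under pullback. A relation $R\colon X\rel Y$ is an $\nc{ff}$-subobject of $X\times Y$. It is \emph{weakening-closed} if $x'\le x$, $R(x,y)$ and $y\le y'$ imply $R(x',y')$ for generalized elements. These relations form the category $\Relw(\ca{E})$, whose identities $I$ are the order relations. A \emph{congruence} is a relation $E$ with $I\subseteq E$ and $EE\subseteq E$, and $\ca{E}$ is \emph{exact} if every congruence has the form $\{(x,x')\mid fx\le fx'\}$.

We use four facts from \cite[2.3, 3.1, 3.8, 3.12]{AS}.
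\begin{itemize}
\item[(F1)] Finite products and inserters give all finite limits.
\item[(F2)] $(SR)(x,z)$ holds if and only if $R(xe,y)$ and $S(y,ze)$ for some $\nc{so}$-morphism $e$ and some $y$.
\item[(F3)] The left adjoints in $\Relw(\ca{E})$ are the relations $f_*=\{(x,y)\mid fx\le y\}$ for unique morphisms $f$ of $\ca{E}$. The right adjoint of $f_*$ is $f^*=\{(y,x)\mid y\le fx\}$.
\item[(F4)] $\ca{E}$ is exact if and only if every congruence splits in $\Relw(\ca{E})$.
\end{itemize}

We use the same notation in an abstract category $\ca{B}$ whose morphisms are thought of as relations. A \emph{map} $f\colon X\to Y$ is an adjunction $f_*\dashv f^*$ with $f_*\colon X\rel Y$. Maps form a category $\Map(\ca{B})$, in which $f\le g$ means $I\subseteq g^*f_*$. This is equivalent to $g_*\subseteq f_*$, and to $f^*\subseteq g^*$. We put $R[f,g]=g^*Rf_*$. For posets this relates $a$ to $b$ when $R(fa,gb)$. The adjunctions give
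\begin{equation}\label{adj}
g_*Uf^*\subseteq R\iff U\subseteq R[f,g],\qquad S[g,h]\,R[f,g]\subseteq (SR)[f,h].
\end{equation}
In particular $R\mapsto R[f,g]$ preserves all meets that exist.

\begin{definition}
A \emph{cartesian bicategory} is a category $\ca{B}$ satisfying the following.
\begin{itemize}
\item[(C1)] Each hom-poset has binary meets $\cap$ and a top element $\top$.
\item[(C2)] There is an object $1$ with $I_1=\top$, and every object has a map to $1$.
\item[(C3)] For all $X,Y$ there are maps $p\colon X\times Y\to X$ and $q\colon X\times Y\to Y$ from an object $X\times Y$ such that, with $R\pa S=p^*R\cap q^*S$ and $R'\co S'=R'p_*\cap S'q_*$,
\[
p_*\pa q_*=I,\qquad (R'\co S')(R\pa S)=R'R\cap S'S
\]
for all $R\colon A\rel X$, $S\colon A\rel Y$, $R'\colon X\rel B$ and $S'\colon Y\rel B$.
\end{itemize}
\end{definition}

We fix a choice of these data, and $p,q$ will always denote the projections of the product at hand. For arbitrary $R\colon X\rel Y$ and $S$ we write
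\[
R\otimes S=Rp_*\pa Sq_*=p^*R\co q^*S,\qquad \widehat R=I\cap R[p,q]\colon X\times Y\rel X\times Y.
\]
By (C3) we have $(R'\otimes S')(R\pa S)=R'R\pa S'S$. Hence $\otimes$ is functorial.

\begin{lemma}\label{products}
In a cartesian bicategory $\ca{B}$:
\begin{enumerate}
\item $1$ is terminal and $X\times Y$ is a product in $\Map(\ca{B})$.
\item $\widehat R$ is idempotent and $q_*\widehat Rp^*=R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Any map $t$ to $1$ has $t_*=\top t_*=\top$. Given maps $f,g$ into $X,Y$, put $h_*=f_*\pa g_*$ and $h^*=f^*\co g^*$. Then $h^*h_*=f^*f_*\cap g^*g_*\supseteq I$ and $h_*h^*\subseteq p^*p_*\cap q^*q_*=I$, so $h$ is a map. The inclusions $p_*h_*\subseteq f_*$ and $h^*p^*\subseteq f^*$ give $ph=f$, and likewise $qh=g$. The projections jointly reflect the order, since $I[k,l]=I[pk,pl]\cap I[qk,ql]$.

(2) We have $\widehat R=p_*\pa(R\co I)=(I\pa R)\co q^*$. So (C3) gives $\widehat R\widehat R=(I\pa R)p_*\cap q^*(R\co I)=\widehat R$. As $q_*=\top\co I$ and $p^*=I\pa\top$, it also gives $q_*\widehat R=R\co I$ and $(R\co I)p^*=R$.
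\end{proof}

\begin{remark}
This is the notion of Carboni and Walters. By \cite[Theorem 1.6]{CW}, theirs amounts to (C1), (C2), finite products of maps, and functoriality of $\otimes$. We have just derived these conditions. Conversely they imply (C3), because $R\pa S=(R\otimes S)\Delta_*$ and $R'\co S'=\Delta^*(R'\otimes S')$ for the diagonal maps $\Delta$.
\end{remark}

A splitting of an idempotent $P\subseteq I$ is the same thing as a map $m$ with $m_*m^*=P$ and $m^*m_*=I$.

\begin{lemma}\label{split}
If $m$ splits $P\subseteq I$, then $m$ is an $\nc{ff}$-morphism in $\Map(\ca{B})$. A map $x$ factors through $m$ if and only if $I\subseteq P[x,x]$.
\end{lemma}
\begin{proof}
The first claim follows from $I[mk,ml]=I[k,l]$. If $x=mk$, then $P[x,x]=k^*k_*\supseteq I$. Conversely, if $I\subseteq P[x,x]$, put $k_*=m^*x_*$ and $k^*=x^*m_*$. Then $I\subseteq k^*k_*$ and $k_*k^*\subseteq m^*m_*=I$. The inclusions $m_*k_*\subseteq x_*$ and $k^*m^*\subseteq x^*$ give $mk=x$.
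\end{proof}

If $m$ splits $\widehat R$, we call $(u,v)=(pm,qm)$ a \emph{tabulation} of $R$. By the two lemmas, $R=v_*u^*$, and a pair of maps $(x,y)$ factors through $(u,v)$ exactly when $I\subseteq R[x,y]$.

\begin{definition}
A cartesian bicategory is \emph{functionally complete} if every morphism has a tabulation, and \emph{effective} if every congruence splits.

A \emph{morphism} of cartesian bicategories is a functor preserving finite meets and finite products of maps. It is an \emph{embedding} if it reflects inclusions. A \emph{model} is a morphism to $\Relw(\nc{Pos})$. A small cartesian bicategory is \emph{representable} if its models jointly reflect inclusions.
\end{definition}

Let $\Kar(\ca{B})$ be the idempotent completion of $\ca{B}$. Its objects are pairs $(X,E)$ with $EE=E$, and its morphisms $(X,E)\rel(Y,F)$ are those $R$ with $FRE=R$.

\begin{lemma}\label{kar}
If $\ca{B}$ is a cartesian bicategory, so is $\Kar(\ca{B})$. Binary meets are given by $F(R\cap S)E$. The product of $(X,E)$ and $(Y,F)$ is $(X\times Y,G)$ with $G=E\otimes F$, and its projections are $Ep_*G\dashv Gp^*E$ and $Fq_*G\dashv Gq^*F$.
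\end{lemma}
\begin{proof}
The formula for meets is clear, and the top element is $F\top E$. For the map $t\colon X\to1$ we have $t_*E\dashv Et^*$, which gives (C2).

Note that $Gp^*\subseteq p^*E$ and $p_*G\subseteq Ep_*$, and similarly for $q$. For morphisms $R,S$ from $(A,D)$ to $(X,E),(Y,F)$ we get
\[
R\pa S=G(R\pa S)\subseteq Gp^*R\cap Gq^*S\subseteq R\pa S.
\]
So the operation $\pa$ of $\Kar(\ca{B})$ is $(R\pa S)D$. Dually, its operation $\co$ is $D'(R'\co S')$, where $D'$ is the idempotent on the codomain. The second equation of (C3) follows. For the first, $Ep_*G\pa Fq_*G$ lies between $(Ep_*\pa Fq_*)G=G$ and $Ep_*\pa Fq_*=G$. This also gives the units of the two adjunctions. The counits follow from $p_*Gp^*\subseteq E$ and $q_*Gq^*\subseteq F$.
\end{proof}

All idempotents split in $\Kar(\ca{B})$, so it is functionally complete and effective. This shows at once that the theorem of Carboni and Walters fails if the Frobenius law is simply omitted.

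\begin{example}
Let $\ca{B}$ be the idempotent completion of the category of sets and relations, which is equivalent to that of completely distributive lattices and join-preserving functions \cite{RW}. Take $X=(\mathbb Q,<)$ and $X'=(\mathbb Q,>)$, together with
\[
\eta=\{(e,y)\mid e<y\}\colon1\rel X'\times X,\qquad \varepsilon=\{(x,e)\mid x<e\}\colon X\times X'\rel1.
\]
Up to the canonical isomorphisms, $I_X=(\varepsilon\otimes I)(I\otimes\eta)$. In any model, this equation provides for each element $x$ of $X$ an $e$ with $\varepsilon(x,e)$ and $\eta(e,x)$. So every model satisfies $\top_{X,1}\top_{1,X}\subseteq\varepsilon\sigma\eta$, where $\sigma$ is the symmetry. In $\ca{B}$ the left side is $I_1$ and the right side is empty. Hence no small cartesian sub-bicategory containing these data is representable.
\end{example}

\section{Ordered Allegories and Regularity}

The example fails because no rational number satisfies $x<x$. The missing ingredient is a way to speak of the elements which a relation relates to themselves.

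\begin{definition}
An \emph{ordered allegory} is a cartesian bicategory with a monotone operation $\delta$ on each poset of endomorphisms, such that
\begin{itemize}
\item[(A1)] $\delta I=I$, $\ \delta P\subseteq I\cap P$ and $\delta\delta P=\delta P$;
\item[(A2)] $\delta(T\,\delta Q\,S)\subseteq T\,\delta(Q\cap ST)\,S$;
\item[(A3)] $\delta(R[p,q])=\widehat R$;
\item[(A4)] $\delta(Q[q,q])=I\otimes\delta Q$.
\end{itemize}
Here $P\colon X\rel X$, $Q\colon Y\rel Y$, $R,S\colon X\rel Y$ and $T\colon Y\rel X$, and the last two equations are between endomorphisms of $X\times Y$. We call $P$ \emph{closed} if $\delta P=P$. An ordered allegory is \emph{tabular} if every closed endomorphism is a split idempotent. A \emph{morphism} of ordered allegories is a morphism of cartesian bicategories which preserves $\delta$.
\end{definition}

By (A3), a tabular ordered allegory is functionally complete.

\begin{proposition}\label{sound}
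For every regular category $\ca{E}$, $\Relw(\ca{E})$ is a tabular ordered allegory.
\end{proposition}
\begin{proof}
Meets, $1$ and products come from $\ca{E}$. Given $P\colon X\rel X$, let $m$ be the pullback of $P\rightarrowtail X\times X$ along the diagonal, and put $\delta P=m_*m^*$. This splits, since $m$ is an $\nc{ff}$-morphism.

By (F2) we may argue with generalized elements, choosing witnesses after restriction along an $\nc{so}$-morphism. In this sense $\delta P(x,x')$ says that $x\le a\le x'$ and $P(a,a)$ for some $a$. Axioms (C1), (C2), (A1) and (A4) are immediate. For (C3), witnesses $x,y$ for $R'R$ and $S'S$ give a witness $(x,y)$ for the left side, and conversely. For (A3), if $\widehat R$ relates $(x,y)$ to $(x',y')$, use the witness $(x,y')$.

For (A2), suppose the left side relates $x$ to $x'$. Then there are $a,c$ with $x\le a\le x'$, $S(a,c)$, $Q(c,c)$ and $T(c,a)$. Hence $(ST)(c,c)$, $S(x,c)$ and $T(c,x')$, as required.
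\end{proof}

When $\ca{E}$ is locally discrete, $\delta P$ is just $I\cap P$. In general we have the following rules.

\begin{lemma}\label{rules}
Axioms {\rm(A1)} and {\rm(A2)} imply:
\begin{enumerate}
\item $\delta(I\cap P)=\delta P$ and $\delta(TS)\subseteq T\,\delta(ST)\,S$.
\item Closed endomorphisms are idempotent.
\item If $P$ is closed and $P\subseteq Q[x,x]$, then $P\subseteq(\delta Q)[x,x]$.
\item $f_*f^*$ is closed for every map $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The equation follows from (A1). The inclusion is then (A2) with $Q=I$.

(2) Taking $T=I$ and $S=P$ gives $P\subseteq PP$, and $PP\subseteq P$ since $P\subseteq I$.

(3) As $P\subseteq I\subseteq I[x,x]$, we have $P\subseteq TS$ for $T=x^*$ and $S=(I\cap Q)x_*$. Now $ST\subseteq Q$ and $S\subseteq x_*$, so $P\subseteq\delta(TS)\subseteq x^*(\delta Q)x_*$.

(4) Apply (3) to $I\subseteq(f_*f^*)[f,f]$ and use \eqref{adj}.
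\end{proof}

The next lemma is the only place where (A4) and the full form of (A2) are needed. It says that a witness for a composite may always be adjoined.

\begin{lemma}\label{witness}
Let $P\colon A\rel A$ be closed and $P\subseteq T\,\delta Q\,S$, where $Q\colon Y\rel Y$. Define an endomorphism of $A\times Y$ by
\[
P'=\delta\big(P[p,p]\cap S[p,q]\cap T[q,p]\cap Q[q,q]\big).
\]
Then $P\subseteq p_*P'p^*$.
\end{lemma}
\begin{proof}
Put $S'=P\pa S$ and $T'=I\co T$. Since $P\subseteq I$, we have
\begin{equation}\label{st}
S'\subseteq p^*,\qquad T'\subseteq p_*,\qquad S'T'\subseteq P[p,p]\cap S[p,q]\cap T[q,p].
\end{equation}
By (A4) and (C3), $T'\,\delta(Q[q,q])\,S'=P\cap T\,\delta Q\,S=P$. As $P$ is closed, (A2) gives
\[
P\subseteq T'\,\delta(Q[q,q]\cap S'T')\,S'\subseteq p_*P'p^*.\qedhere
\]
\end{proof}

Call a map $e$ a \emph{cover} if $e_*e^*=I$.

\begin{proposition}\label{regular}
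If $\ca{B}$ is a tabular ordered allegory, then $\Map(\ca{B})$ is regular and its $\nc{so}$-morphisms are the covers.
\end{proposition}
\begin{proof}
Let $m_Q$ split $\delta Q$. By \ref{split} and \ref{rules}(3),
\begin{equation}\label{univ}
x\text{ factors through }m_Q\iff I\subseteq Q[x,x].
\end{equation}
With $Q=g^*f_*$, this says that $m_Q$ is the inserter of $(f,g)$. So finite limits exist by \ref{products} and (F1).

Every $\nc{ff}$-morphism $n$ satisfies $n^*n_*=I$. Indeed, a tabulation $(u,v)$ of $n^*n_*$ has $nu\le nv$, hence $u\le v$, hence $n^*n_*=v_*u^*\subseteq I$. Now suppose that $be=na$, where $e$ is a cover and $n$ an $\nc{ff}$-morphism. Then
\[
b_*b^*=b_*e_*e^*b^*=n_*a_*a^*n^*\subseteq n_*n^*,
\]
so $b$ factors through $n$ by \ref{split}. Thus covers are $\nc{so}$-morphisms.

For any map $f$, let $m$ split $f_*f^*$, which is closed by \ref{rules}(4). By the proof of \ref{split}, $f=me$ with $e_*=m^*f_*$ and $e^*=f^*m_*$. Hence $e_*e^*=I$, and we have an $(\nc{so},\nc{ff})$-factorization. If $f$ is an $\nc{so}$-morphism, then $m$ is invertible and $f$ is a cover.

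Finally, let $I_A\subseteq TS$ with $S\colon A\rel Y$, and let $m$ split $\delta(S[p,q]\cap T[q,p])$. By \ref{witness} with $P=I$ and $Q=I$, and by \eqref{univ},
\begin{equation}\label{cover}
pm\text{ is a cover}\qquad\text{and}\qquad I\subseteq S[pm,qm]\cap T[qm,pm].
\end{equation}
Given $f\colon A\to Z$ and a cover $e\colon Y\to Z$, this applies to $S=e^*f_*$ and $T=f^*e_*$. By \eqref{univ}, a pair $(x,y)$ then factors through $m$ if and only if $fx=ey$. So the cover $pm$ is the pullback of $e$ along $f$.
\end{proof}

\begin{theorem}\label{main}
The constructions $\ca{E}\mapsto\Relw(\ca{E})$ and $\ca{B}\mapsto\Map(\ca{B})$ are mutually inverse, up to isomorphism, between regular categories and tabular ordered allegories. Regular functors correspond to morphisms of ordered allegories, and $\ca{E}$ is exact if and only if $\Relw(\ca{E})$ is effective.
\end{theorem}
\begin{proof}
We have $\ca{E}\cong\Map(\Relw(\ca{E}))$ by (F3), and the last claim is (F4). Let $\ca{B}$ be tabular, and let $\Phi R$ be the relation in $\Map(\ca{B})$ given by a tabulation of $R$. Thus $(\Phi R)(x,y)$ holds exactly when $I\subseteq R[x,y]$. By \eqref{adj}, $\Phi R$ is weakening-closed. Clearly $\Phi$ is monotone and preserves $I$, $f_*$ and $f^*$. It reflects inclusions, because $R=v_*u^*$ for its tabulation $(u,v)$.

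If $I\subseteq R[xe,y]$ and $I\subseteq S[y,ze]$ for a cover $e$, then $I=e_*e^*\subseteq(SR)[x,z]$ by \eqref{adj}. Conversely, if $I\subseteq(SR)[x,z]=(z^*S)(Rx_*)$, then \eqref{cover} supplies such $e$ and $y$. So $\Phi$ preserves composition by (F2). A weakening-closed relation with legs $(u,v)$ is the composite $v_*u^*$, so it lies in the image of $\Phi$. Hence $\Phi\colon\ca{B}\to\Relw(\Map(\ca{B}))$ is an isomorphism. It preserves $\delta$ by \eqref{univ}.

A morphism of tabular ordered allegories preserves products of maps, covers, and the splittings which construct inserters. It therefore restricts to a regular functor. A regular functor acts on relations and preserves all the operations, since these are built from finite limits and images. The two constructions are inverse because every relation has the form $v_*u^*$.
\end{proof}

The operation $\delta$ can be eliminated from the data. What results is the theorem of Carboni and Walters, with the ordered modular law in place of the Frobenius law.

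\begin{corollary}\label{intrinsic}
A category is isomorphic to $\Relw(\ca{E})$ for some regular $\ca{E}$ if and only if it satisfies the following.
\begin{enumerate}
\item It is a functionally complete cartesian bicategory.
\item For each endomorphism $Q$ there is a largest split idempotent $\delta Q\subseteq I\cap Q$.
\item $\delta(T\,\delta Q\,S)\subseteq T\,\delta(Q\cap ST)\,S$ for all $Q,S,T$.
\end{enumerate}
\end{corollary}
\begin{proof}
Necessity follows from \ref{sound}, since split idempotents below $I$ are closed by \ref{rules}(4). Conversely, (2) gives monotonicity, (A1) and tabularity, and with (1) it gives (A3). For (A4), $I\otimes\delta Q$ is a split idempotent below $I\cap Q[q,q]$, so it is contained in $\delta(Q[q,q])$. The reverse inclusion follows from \ref{rules}(3). Now apply \ref{main}.
\end{proof}

\section{Representation by Relations between Posets}

We now construct models, without assuming that any idempotents split. The same construction serves with and without $\delta$.

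A \emph{tower} in a cartesian bicategory consists of objects $A_0$ and $A_{k+1}=A_k\times Y_k$ for $k\ge0$, with endomorphisms $P_k\subseteq I$ of $A_k$ such that
\[
P_{k+1}\subseteq(P_kP_k)[p,p].
\]
We write $\pi\colon A_k\to A_j$ for the composite projections, so that $P_k\subseteq P_j[\pi,\pi]$. The tower is \emph{saturated} if, whenever $P_j\subseteq TS$ with $S\colon A_j\rel Y$, there are $k\ge j$ and a map $y\colon A_k\to Y$ such that $P_k\subseteq S[\pi,y]\cap T[y,\pi]$.

Let $MX$ be the colimit of the sets of maps $A_k\to X$. For $R\colon X\rel Y$, declare that $MR(x,y)$ holds if $P_k\subseteq R[x,y]$ for some $k$ and some representatives $x,y$ defined on $A_k$. This inclusion then holds at all later stages.

\begin{lemma}\label{tower}
For a saturated tower, each $MX$ is preordered by $MI$. After passing to the associated posets, $M$ is a model.
\end{lemma}
\begin{proof}
Suppose $P_k\subseteq R[x,y]$ and $P_k\subseteq S[y,z]$. Then $P_kP_k\subseteq(SR)[x,z]$, so $P_{k+1}\subseteq(SR)[xp,zp]$. Thus $MS\circ MR\subseteq M(SR)$. Also $MI$ is reflexive, since $P_k\subseteq I\subseteq I[x,x]$. It follows that $MI$ is a preorder and that every $MR$ is weakening-closed.

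If $P_j\subseteq(SR)[x,z]=(z^*S)(Rx_*)$, saturation gives $y$ with $MR(x,y)$ and $MS(y,z)$. So $M$ is a functor, and it preserves finite meets because $R\mapsto R[x,y]$ does. Since $f_*[x,y]=I[fx,y]$, it sends a map $f$ to the function $x\mapsto fx$. By \ref{products}, $M1$ is a point and $M(X\times Y)=MX\times MY$. The order on the latter is componentwise, because $I=I[p,p]\cap I[q,q]$.
\end{proof}

Suppose now that $R,R'\colon X\rel Y$ and $R\not\subseteq R'$. It suffices to separate them by a model when $\ca{B}$ is countable. Indeed, the requirements on a model with a pair in $MR\setminus MR'$ form a first-order theory, each axiom of which mentions finitely many morphisms. The same holds if we require $\delta$ to be preserved. Finitely many morphisms lie in a countable subcategory closed under all the operations, so the compactness theorem applies.

Our towers will start with $A_0=X\times Y$ and $P_0=\widehat R$, so that $MR(p,q)$ holds. They will also satisfy
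\begin{equation}\label{generic}
R\subseteq(q\pi)_*\,P_k\,(p\pi)^*\qquad\text{for all }k,\text{ where }\pi\colon A_k\to A_0.
\end{equation}
Then $MR'(p,q)$ fails, since by \eqref{adj} it would give $R\subseteq R'$.

\begin{theorem}\label{completeness}
For a small ordered allegory $\ca{B}$, the morphisms of ordered allegories $\ca{B}\to\Relw(\nc{Pos})$ jointly reflect inclusions.
\end{theorem}
\begin{proof}
Let $\ca{B}$ be countable and $R\not\subseteq R'$. We build a tower of closed endomorphisms, starting from $\widehat R$, which is closed by (A3).

A \emph{task} of stage $j$ is a triple $(S,Q,T)$ with $P_j\subseteq T\,\delta Q\,S$. Each stage has countably many tasks, and at least one. We can therefore arrange that every task of stage $j$ is treated at some step $k\ge j$. At that step we have $P_k\subseteq(\pi^*T)\,\delta Q\,(S\pi_*)$, and we let $P_{k+1}$ be the endomorphism $P'$ which \ref{witness} associates with this inclusion.

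Since $P_k$ is idempotent, the result is a tower. The treatment of a task yields a map $y=q$ with
\[
P_{k+1}\subseteq S[\pi,y]\cap T[y,\pi]\cap Q[y,y].
\]
The tasks with $Q=I$ show that the tower is saturated. We have $P_k\subseteq p_*P_{k+1}p^*$ by \ref{witness}, and so \eqref{generic} follows from \ref{products}(2).

It remains to see that $M$ preserves $\delta$. If $P_j\subseteq(\delta Q)[x,x']$, the task $(x_*,Q,x'^*)$ yields $y$ with $x\le y\le x'$ and $MQ(y,y)$. Conversely, $MQ(y,y)$ implies $M(\delta Q)(y,y)$ by \ref{rules}(3), and $M(\delta Q)$ is weakening-closed.
\end{proof}

In the absence of $\delta$, the successive uses of \ref{witness} must be recorded in the axioms themselves.

\begin{definition}
Let $R\colon X\rel Y$, and put $A_0=X\times Y$ and $P_0=\widehat R$. For $1\le k\le n$ let $S_k\colon A_{k-1}\rel A_k$ and $T_k\colon A_k\rel A_{k-1}$ be morphisms, with $A_k$ arbitrary, and put $P_k=(I\cap S_kT_k)^2$. The \emph{shift law} $(\Sigma_n)$ states that, for all such data,
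\[
P_{k-1}\subseteq T_kS_k\ \ (1\le k\le n)\quad\Longrightarrow\quad R\subseteq q_*\,T_1\cdots T_n\,P_n\,S_n\cdots S_1\,p^*.
\]
\end{definition}

\begin{theorem}\label{shift}
For a small cartesian bicategory $\ca{B}$ the following are equivalent.
\begin{enumerate}
\item $\ca{B}$ is representable.
\item $\ca{B}$ embeds in $\Relw(\ca{E})$ for some regular category $\ca{E}$.
\item $\ca{B}$ embeds in an ordered allegory.
\item $\ca{B}$ satisfies $(\Sigma_n)$ for every $n\ge1$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1)$\Rightarrow$(2) take $\ca{E}$ to be a power of $\nc{Pos}$. The implication (2)$\Rightarrow$(3) is \ref{sound}. For (3)$\Rightarrow$(1) apply \ref{completeness} to a small ordered allegory containing the image.

For (1)$\Rightarrow$(4) it is enough to check the law for posets. If $R(x,y)$, then $a_0=(x,y)$ satisfies $P_0(a_0,a_0)$. From $P_{k-1}(a_{k-1},a_{k-1})$ the hypothesis gives $a_k$ with $S_k(a_{k-1},a_k)$ and $T_k(a_k,a_{k-1})$, and then $P_k(a_k,a_k)$. These elements witness the conclusion.

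For (4)$\Rightarrow$(1), let $\ca{B}$ be countable and $R\not\subseteq R'$. Proceed as in \ref{completeness}, a task of stage $j$ now being a pair $(S,T)$ with $P_j\subseteq TS$. To treat it at step $k$, put
\[
S_{k+1}=P_k\pa S\pi_*,\qquad T_{k+1}=I\co\pi^*T,\qquad P_{k+1}=(I\cap S_{k+1}T_{k+1})^2.
\]
The inclusions \eqref{st} do not involve $\delta$ and hold for $S_{k+1},T_{k+1}$. Together with \eqref{adj} they show that we obtain a saturated tower. By (C3), $T_{k+1}S_{k+1}=P_k\cap(TS)[\pi,\pi]=P_k$, so $(\Sigma_k)$ applies. Since $S_{k+1}\subseteq p^*$ and $T_{k+1}\subseteq p_*$ at every step, its conclusion gives \eqref{generic}.
\end{proof}

\section{Exact Completion}

The completeness theorem allows the exact completion to be constructed inside the weakening-closed calculus, and for any ordered allegory $\ca{B}$. Let $\Ex(\ca{B})$ be the full subcategory of $\Kar(\ca{B})$ on those $(X,E)$ with $E=E\,\delta E\,E$. For an endomorphism $P$ of $(X,E)$, put $\delta_EP=E\,\delta(E\cap P)\,E$.

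\begin{theorem}
$\Ex(\ca{B})$ is an effective tabular ordered allegory, so that $\Map(\Ex(\ca{B}))$ is exact. Every morphism from $\ca{B}$ to an effective tabular ordered allegory extends along $X\mapsto(X,I)$, uniquely up to isomorphism.
\end{theorem}
\begin{proof}
For the first claim we must check that the condition on $E$ is stable under $\otimes$, that the axioms for $\delta$ hold, and that closed endomorphisms and congruences on $(X,E)$ again satisfy the condition. Each of these is an implication between finitely many inclusions in $\ca{B}$. By \ref{completeness}, applied to a small subcategory, we may assume $\ca{B}=\Relw(\nc{Pos})$.

The condition then says that whenever $E(x,x')$ there is $c$ with $E(x,c)$, $E(c,c)$ and $E(c,x')$. This is clearly stable under $\otimes$. Let $|E|=\{c\mid E(c,c)\}$, preordered by $E$. For $R\colon(X,E)\rel(Y,F)$, we have $R(x,y)$ exactly when $E(x,c)$, $R(c,d)$ and $F(d,y)$ for some $c\in|E|$ and $d\in|F|$. So restriction to $|E|\times|F|$ reflects inclusions. It turns composition, meets, products and $\delta_E$ into the corresponding operations for preordered sets. Hence the axioms hold.

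Let $H$ be an endomorphism of $(X,E)$ with $H(x,x')$. If $H$ is closed, the formula for $\delta_E$ gives $c$ with $H(x,c)$, $H(c,c)$ and $H(c,x')$. If $H$ is a congruence, such a $c$ comes from $H=HE$ and $E\subseteq H$. In both cases $(X,H)$ lies in $\Ex(\ca{B})$ and splits $H$.

Now let $\ca{C}$ be tabular, let $(X,E)$ be an object of $\Ex(\ca{C})$, and let $m\colon Z\to X$ split $\delta E$. Then $K=E[m,m]$ is a congruence on $Z$, and $m^*E$ and $Em_*$ are inverse isomorphisms between $(X,E)$ and $(Z,K)$. If $\ca{C}$ is also effective, it follows that $\ca{C}\to\Ex(\ca{C})$ is an equivalence. A morphism $\ca{B}\to\ca{C}$ thus induces $\Ex(\ca{B})\to\Ex(\ca{C})\simeq\ca{C}$. The extension is unique up to isomorphism, because every object of $\Ex(\ca{B})$ is a retract of an object of $\ca{B}$.
\end{proof}

For $\ca{B}=\Relw(\ca{E})$, the last paragraph shows that $\Ex(\ca{B})$ is obtained by splitting congruences alone. Together with \ref{main}, this recovers the category $\ca{E}_{ex/reg}$ of \cite[Section 4]{AS} and its universal property.

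\section{The Absence of a Finite Axiomatization}

In this section we construct, for each $N\ge3$, a cartesian bicategory which is not representable but satisfies $(\Sigma_n)$ for $n\le N-3$. The idea is that an element related to itself forces a loop at height $1$, which forces a loop at height $2$, and so on up to height $N$. We shall admit only inclusions which raise loops by at most one level at a time.

\begin{definition}
A \emph{network} is a finite directed graph whose vertices have \emph{heights} in $\{0,\dots,N\}$, such that each edge changes the height by at most $1$. An edge is \emph{flat} if it preserves the height. A \emph{walk} follows edges forwards, except that flat edges at height $N$ may be followed in either direction. Its \emph{length} is the number of steps along non-flat edges. We write $u\le v$ if there is a walk of length $0$, possibly empty, from $u$ to $v$.

A \emph{loop} is a closed walk of length $2$. We write $\lambda(\Gamma)$ for the greatest height of a vertex on a loop of $\Gamma$, and put $\lambda(\Gamma)=0$ if there are no loops. A \emph{homomorphism} is a function on vertices which preserves heights and sends the ends of each edge to the ends of a walk of the same length.
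\end{definition}

A loop visits exactly two consecutive heights, so $\lambda(\Gamma)=0$ only when $\Gamma$ has no loops. If there is a homomorphism $\Gamma\to\Gamma'$, then $\lambda(\Gamma)\le\lambda(\Gamma')$.

A \emph{type} is a finite list of heights. A \emph{query} $\phi\colon X\rel Y$ is a network $G_\phi$ \emph{in which every loop meets height $N$}, together with tuples of vertices $i_\phi$ and $o_\phi$ of types $X$ and $Y$. For tuples $x,y$ in a network $\Gamma$, we write $\Gamma\models\phi(x,y)$ if there is a homomorphism $g\colon G_\phi\to\Gamma$ with $x\le g(i_\phi)$ and $g(o_\phi)\le y$ componentwise. Thus $\phi$ defines a weakening-closed relation in every network.

The operations of a cartesian bicategory can be performed on queries. Products of types are concatenations. Identities, $\top$, the projections and their adjoints are given by networks without edges. For $\psi\phi$, take the disjoint union of $G_\phi$ and $G_\psi$, add flat edges from $o_\phi$ to $i_\psi$, and keep $i_\phi,o_\psi$. For $\phi\cap\psi$, take the disjoint union and add new tuples $i,o$, with flat edges from $i$ to $i_\phi,i_\psi$ and from $o_\phi,o_\psi$ to $o$. No closed walk below height $N$ can use an added edge, so the results are queries. In every network they define the composite and the intersection.

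Given tuples $x,y$ in $\Gamma$, let $\Gamma[\psi;x,y]$ be the disjoint union of $\Gamma$ and $G_\psi$, with flat edges added from $x$ to $i_\psi$ and from $o_\psi$ to $y$. This network satisfies $\psi(x,y)$. It also has a homomorphism fixing $\Gamma$ to any network that contains $\Gamma$ and satisfies $\psi(x,y)$.

\begin{definition}\label{order}
For parallel queries, write $\phi\preceq\psi$ if, whenever $\Gamma\models\phi(x,y)$, the network $\Gamma'=\Gamma[\psi;x,y]$ has the following properties.
\begin{itemize}
\item[(a)] For vertices $u,v$ of $\Gamma$ of positive height, if $\Gamma'$ has a walk of length $2$ from $u$ to $v$, then so does $\Gamma$.
\item[(b)] If $\lambda(\Gamma)=0$, then $\lambda(\Gamma')<N$.
\end{itemize}
When $\phi\preceq\psi$, we call such a passage from $\Gamma$ to $\Gamma'$ a \emph{move}.
\end{definition}

\begin{lemma}\label{onemove}
If $\Gamma'$ arises from $\Gamma$ by a move and $\lambda(\Gamma)\le N-2$, then $\lambda(\Gamma')\le\lambda(\Gamma)+1$.
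\end{lemma}
\begin{proof}
Keep the notation of \ref{order}. We first show that no loop of $\Gamma'$ meets height $N$. Let $\Gamma^+$ be the part of $\Gamma$ at heights $N-1$ and $N$. Form $\Gamma_0$ from the disjoint union of $\Gamma^+$ and $G_\phi$ by adding flat edges from $x$ to $i_\phi$ and from $o_\phi$ to $y$, for those entries of $x,y$ which lie in $\Gamma^+$. Define $x_0,y_0$ by replacing the other entries of $x,y$ with the corresponding entries of $i_\phi,o_\phi$. Then $\Gamma_0\models\phi(x_0,y_0)$.

A homomorphism witnessing $\Gamma\models\phi(x,y)$ gives a homomorphism $\Gamma_0\to\Gamma$. So every loop of $\Gamma_0$ lies at heights at most $N-2$, and hence in $G_\phi$. But $G_\phi$ has no such loops, and therefore $\lambda(\Gamma_0)=0$. By (b), no loop of $\Gamma_0[\psi;x_0,y_0]$ meets height $N$. This network contains the whole part of $\Gamma'$ at heights $N-1$ and $N$, which proves the claim.

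Consequently no loop of $\Gamma'$ lies inside $G_\psi$, and each one passes through a vertex $u$ of $\Gamma$. Either $u$ has height $0$, or by (a) it lies on a loop of $\Gamma$. In both cases its height is at most $\lambda(\Gamma)$, and the loop rises at most one level above $u$.
\end{proof}

\begin{lemma}\label{moves}
Suppose that, whenever $\Gamma\models\phi(x,y)$, at most $N-1$ moves lead from $\Gamma$ to a network $\Gamma''$ with $\Gamma''\models\chi(x,y)$. Then $\phi\preceq\chi$.
\end{lemma}
\begin{proof}
There is a homomorphism $\Gamma[\chi;x,y]\to\Gamma''$ fixing $\Gamma$. It carries a walk as in (a) to a walk in $\Gamma''$, and we apply (a) to each of the moves in reverse order. If $\lambda(\Gamma)=0$, then $\lambda(\Gamma'')\le N-1$ by \ref{onemove}, which gives (b).
\end{proof}

Applied with no moves, the lemma shows that $\preceq$ contains every inclusion that is valid in all networks. Applied with two moves, it shows that $\preceq$ is transitive, that composition is monotone, and that $\chi\preceq\phi$ and $\chi\preceq\psi$ imply $\chi\preceq\phi\cap\psi$. Hence types, and queries modulo the equivalence induced by $\preceq$, form a category $\ca{B}_N$ with finite meets in its hom-posets. Axioms (C2) and (C3) hold in every network, so $\ca{B}_N$ is a cartesian bicategory.

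\begin{proposition}\label{nonrep}
$\ca{B}_N$ is not representable.
\end{proposition}
\begin{proof}
For $1\le h\le N$, let $U_h\colon(h-1)\rel(h)$ and $D_h\colon(h)\rel(h-1)$ be the queries consisting of one edge from input to output. We claim that
\begin{equation}\label{climb}
I_{(0)}\preceq D_1U_1,\qquad U_hD_h\preceq D_{h+1}U_{h+1}\quad(1\le h<N).
\end{equation}
In each case $\Gamma'$ adds a new path of length $2$ from $x$ to $y$, which are at a height $h<N$. A walk that leaves $\Gamma$ and returns must traverse the whole path. If $h\ge1$, the path can be replaced by the walk of length $2$ from $x$ to $y$ that exists in $\Gamma$. If $h=0$, a walk between vertices of positive height which uses the path has length at least $4$. This proves (a). A loop of $\Gamma'$ that meets height $N$ does not lie inside the new path, so it passes through a vertex of $\Gamma$ of height at least $N-1$. By (a), $\Gamma$ then has a loop. This proves (b).

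Consider the endomorphisms of $1$ given by
\[
\alpha=\top_{(0),1}\top_{1,(0)},\qquad\beta=\top_{(N),1}\,(I\cap U_ND_N)\,\top_{1,(N)}.
\]
In a model, $\alpha$ asserts that there is an element $x_0$ of type $(0)$. Starting from $x_0\le x_0$, the inclusions \eqref{climb} yield $x_1,\dots,x_N$ with $U_h(x_{h-1},x_h)$ and $D_h(x_h,x_{h-1})$. Then $x_N$ witnesses $\beta$. So $\alpha\subseteq\beta$ holds in every model.

On the other hand, a single vertex of height $0$ satisfies $\alpha$ and has no loops. A network satisfying $\beta$ has a loop meeting height $N$, because $\le$ is symmetric at that height. So (b) fails, and $\alpha\not\preceq\beta$.
\end{proof}

We now adjoin tabulations and quotients. Write $\Gamma\Vdash\phi(x,y)$ if $\Gamma\models\phi'(x,y)$ for some $\phi'\preceq\phi$. This depends only on the morphism $\phi$ of $\ca{B}_N$, is monotone in $\phi$, and persists when $\Gamma$ is enlarged. If $\phi(x,y)$ and $\psi(y,z)$ hold in this sense, then so does $(\psi\phi)(x,z)$. The same is true for $\cap$ and $\otimes$. If $\Gamma\Vdash\phi(x,y)$ and $\phi\preceq\psi$, then one move leads to a network which satisfies $\psi(x,y)$ in the sense of $\models$.

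Call an idempotent $E$ of $\ca{B}_N$ \emph{grounded} if there is a query $E'$ with $E\preceq E'$ such that, whenever $\Gamma\models E'(x,x')$, some tuple $c$ in $\Gamma$ satisfies
\[
\Gamma\Vdash E(x,c),\qquad\Gamma\Vdash E(c,c),\qquad\Gamma\Vdash E(c,x').
\]
Let $\ca{C}_N$ be the full subcategory of $\Kar(\ca{B}_N)$ on the grounded idempotents.

\begin{lemma}\label{grounded}
$\ca{C}_N$ is a functionally complete and effective cartesian bicategory, and it is not representable.
\end{lemma}
\begin{proof}
Identities are grounded, with $c=x$. If $E,F$ are grounded, so is $G=E\otimes F$, by means of $E'\otimes F'$. Hence $\ca{C}_N$ is a cartesian bicategory by \ref{kar}. It contains $\ca{B}_N$, so it is not representable. A congruence $K$ on $(X,E)$ satisfies $E\subseteq K=KE$, and is therefore grounded by means of $KE'$. So $\ca{C}_N$ is effective.

For $R\colon(X,E)\rel(Y,F)$, the idempotent $\widehat R$ computed in $\Kar(\ca{B}_N)$ is
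\[
H=G\,\big(G\cap G\,R[p,q]\,G\big)\,G,
\]
where the right side is computed in $\ca{B}_N$. We must show that $H$ is grounded. Since $G\,R[p,q]\,G\subseteq(FRE)[p,q]=R[p,q]$, we have $H\preceq H'$ for
\[
H'=(E\otimes F')\,(G\cap R[p,q])\,(E'\otimes F).
\]
Suppose $\Gamma\models H'((x,y),(x',y'))$. Then there are $u,v,u',v'$ such that $\Gamma$ satisfies
\[
E'(x,u),\ E(u,u'),\ E(u',x'),\qquad F(y,v),\ F(v,v'),\ F'(v',y'),\qquad R(u,v').
\]
Choose $c$ for $E'(x,u)$ and $d$ for $F'(v',y')$, and put $a=(c,d)$. In the sense of $\Vdash$ we then have $R(c,d)$, $G(a,a)$, $G((x,y),a)$ and $G(a,(x',y'))$. The first two give $H(a,a)$. Since $H=HG=GH$, the last two then give $H((x,y),a)$ and $H(a,(x',y'))$.
\end{proof}

\begin{proposition}\label{laws}
$\ca{C}_N$ satisfies $(\Sigma_n)$ for $n\le N-3$.
\end{proposition}
\begin{proof}
Take data satisfying the hypotheses of $(\Sigma_n)$ in $\ca{C}_N$, with $R\colon(X,E)\rel(Y,F)$, and let $E_k$ be the idempotent of the object $A_k$. Choose queries representing all the morphisms involved. Suppose that $\Gamma\models R(x,y)$.

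Since $R\preceq F'RE'$, one move provides $c,d$ for which $E(x,c)$, $E(c,c)$, $R(c,d)$, $F(d,d)$ and $F(d,y)$ hold in the sense of $\Vdash$. In the same sense, $a_0=(c,d)$ then satisfies $P_0(a_0,a_0)$, $p^*(x,a_0)$ and $q_*(a_0,y)$, where the projections are those of $\ca{C}_N$.

Suppose we have reached $P_{k-1}(a_{k-1},a_{k-1})$. As $P_{k-1}\preceq T_kS_k\preceq T_kE_k'S_k$, one more move provides $a_k$ with $S_k(a_{k-1},a_k)$, $E_k(a_k,a_k)$ and $T_k(a_k,a_{k-1})$, again in the sense of $\Vdash$. It follows that $P_k(a_k,a_k)$ holds, because $P_k=(E_k(E_k\cap S_kT_k)E_k)^2$ in $\ca{B}_N$.

Let $\chi$ represent the right side of the conclusion of $(\Sigma_n)$. After $n+1$ moves we have $\chi(x,y)$ in the sense of $\Vdash$, and after one more in the sense of $\models$. Since $n+2\le N-1$, \ref{moves} gives $R\preceq\chi$.
\end{proof}

We regard categories as first-order structures with sorts for objects and morphisms, and with domain, codomain, identities, composition and inclusion. Being a cartesian bicategory, being functionally complete, being effective, and each law $(\Sigma_n)$ are all expressed by sentences of this language. We can now draw the conclusion.

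\begin{theorem}\label{nofinite}
No first-order sentence holds in precisely the representable ones among the small functionally complete and effective cartesian bicategories. In particular, the class of representable cartesian bicategories is not finitely axiomatizable.
\end{theorem}
\begin{proof}
Such a sentence would fail in every $\ca{C}_N$ by \ref{grounded}, and hence in a non-principal ultraproduct $\ca{C}$ of the $\ca{C}_N$. By \L o\'s's theorem and \ref{laws}, $\ca{C}$ is a functionally complete and effective cartesian bicategory which satisfies every $(\Sigma_n)$. By \ref{shift} it is representable, a contradiction.
\end{proof}

Thus the bicategories $\Relw(\ca{E})$ form a finitely axiomatizable class by \ref{intrinsic}, while the cartesian bicategories which embed in them do not. By \ref{completeness}, adding the operation $\delta$ to the language restores a finite set of axioms.

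\end{document}
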